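\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cond}{\mathrm{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\PP}{\mathscr{P}}

\title{A short proof of reciprocity for triple product $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zacharias's reciprocity formula, which exchanges the level $\qq$ and the Hecke twist $\pp$ in the first moment of $L(\pi\otimes\pi_1\otimes\pi_2,\frac12)$ over a number field. The triple product formula, in polarized form, reduces the theorem to three local numbers attached to an edge of the Bruhat--Tits tree. These are computed by averaging over the neighbours of a vertex and by one summation by parts. We also correct a normalizing constant in the original statement.
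\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a reciprocity formula for a twisted moment of $L$-functions, the level and the twist change places. Conrey \cite{Co} found such a relation for Dirichlet $L$-functions. Versions for $\GL_2$ were derived from the Kuznetsov formula by Blomer and Khan \cite{BK} and by Andersen and Kiral \cite{AK}. Zacharias \cite{Z1} explained the latter by the symmetry of an integral of four automorphic forms, and extended it to triple products over any number field. Variants without the Atkin--Lehner sign were later treated by the same scheme \cite{Z2,Mi}.

Let $F$ be a number field and let $\pp,\qq$ be coprime squarefree ideals. Let $\pi_1,\pi_2$ be unitary automorphic representations of $\PGL_2(\A)$, unramified at the finite places, with $\pi_1$ cuspidal and $\pi_2$ not a quadratic twist of $\pi_1$. Weights aside, \cite[Theorem 3.3]{Z1} reads
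\[
\sum_{\cond(\pi)\mid\qq}L(\pi\otimes\pi_1\otimes\pi_2,\tfrac12)\lambda_\pi(\pp)\eta_\pi(\qq)
\ \rightsquigarrow\
\sum_{\cond(\pi)\mid\pp}L(\pi\otimes\pi_1\otimes\pi_2,\tfrac12)\lambda_\pi(\qq)\eta_\pi(\pp),
\]
where $\lambda_\pi$ and $\eta_\pi$ are the Hecke and Atkin--Lehner eigenvalues. The exact statement is Theorem \ref{thm} below.

We keep the period of \cite{Z1} and its two standard inputs, Parseval's formula and the triple product formula. The symmetry of the period is immediate. The work lies in identifying the period with an explicit moment, and this is the part we simplify.

\subsection{Some remarks}

1) In \cite{Z1} the triple product formula is applied last, to squares of periods. To produce squares, one first removes the Hecke operator, builds global bases of level $\qq$, and separates newforms from oldforms. This is carried out for prime $\pp$ and $\qq$. We apply the formula first, to a product of two different periods. The spectral expansion then factors over the places, these global steps disappear, and squarefree ideals are covered directly. With Whittaker norms, the cuspidal, Eisenstein and singular Eisenstein cases are also a single formula.

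2) When $\pi_v$ is unramified, the one identity \eqref{rho} gives the Hecke twist and the oldform weight in a line each. It replaces the Gram--Schmidt computation of \cite[\S4.2]{Z1}.

3) For the newform weight, \cite[\S4.1]{Z1} passes to a ramified Rankin--Selberg integral, normalizes the Whittaker newvector, and quotes the value of the integral from \cite[Lemma 11.6]{Ve}. We compute the weight from its definition, by summing by parts over $\Z$.

4) We need neither temperedness nor the assumption in \cite{Z1} that $\pp\qq$ is prime to the discriminant. Our constant in front of the continuous spectrum differs in general from the one printed there; see \S\ref{compare}.

5) Several ideas are borrowed. The regrouping of four forms goes back to \cite{BR,MV}. Whittaker norms and local weights defined by sums over local bases are used, for instance, in \cite{BJN}. Atkin--Lehner eigenbases of oldforms are used in \cite{PY}. Local integrals of Ichino's type have been summed over Iwahori double cosets in \cite{II,Ne,Wo}, and \cite{Wo} contains the value $1/(q+1)$ found in \S\ref{new}. See \cite{VW} for related computations on the tree. What we contribute is the shorter arrangement of the proof and the evaluation by \eqref{parts}.

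\section{Automorphic Preliminaries}

This section contains only known results.

\subsection{Notations and conventions}

Let $\A$ be the adele ring of $F$. At a finite place $v$ we write $\OO_v$, $\mm_v=(\varpi_v)$ and $q_v$ for the ring of integers, its maximal ideal and the size of the residue field. The absolute discriminant is $\Delta=\prod_v\Delta_v$, where $\Delta_v$ is the norm of the local different and $\Delta_v=1$ for $v\mid\infty$. A global $L$-function is denoted by $L$ when the product is over the finite places, and by $\Lambda$ when it is over all places. In particular $\Lambda_F=\prod_v\zeta_v$. A star denotes the leading Laurent coefficient.

Put $G=\PGL_2$ and $X=G(F)\backslash G(\A)$, and let $K=\prod_vK_v$ be the standard maximal compact subgroup. Write
\[
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&\\&1\end{pmatrix}.
\]
Our measures are those of \cite{Z1}. On $F_v$, $dx$ is self-dual for the standard character $\psi_v$, and $d^\times y=\zeta_v(1)\,dy/|y|$. For $g=n(x)a(y)k$ we put $dg=|y|^{-1}dx\,d^\times y\,dk$, where $dk$ has mass one. Adelic measures are products of local ones. At a finite place, $d'g=\Delta_v\,dg$ gives $K_v$ volume one. At an infinite place we put $d'g=dg$.

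\subsection{Automorphic representations and inner products}

A \emph{unitary automorphic representation} $\pi$ of $G(\A)$ is either cuspidal or of the form $\chi\boxplus\chi^{-1}$, with $\chi$ a unitary Hecke character. In the second case we realize it by the completed Eisenstein series $\Lambda(\chi^2,1)E(h)$, with $h$ in the induced model. If $\chi^2=1$, this means the limit along $\chi|\cdot|^s$ as $s\to0$. All vectors are smooth, and $\cond(\pi)$ is the finite conductor.

We identify $\pi_v$ with its $\psi_v$-Whittaker model and set
\begin{equation}\label{inner}
\langle W,W'\rangle=\frac{\zeta_v(2)}{\zeta_v(1)L(\pi_v,\Ad,1)}\int_{F_v^\times}W(a(y))\overline{W'(a(y))}\,d^\times y .
\end{equation}
Taking Whittaker coefficients identifies $\pi$ with $\otimes_v\pi_v$, and $\|\cdot\|$ denotes the product norm. Let $\BB(\pi_v)$ be an orthonormal basis of $K_v$-isotypic vectors, and let $\BB(\pi)$ be the restricted tensor product of these bases.

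Complex conjugation preserves $\pi$. It acts on each $\pi_v$ by the isometric involution $W\mapsto\overline{W(a(-1)\,\cdot)}$.

\subsection{The triple product formula}

Let $\pi_1,\pi_2,\pi_3$ be unitary automorphic representations with $\pi_1$ cuspidal, and put $\Pi=\pi_1\otimes\pi_2\otimes\pi_3$. Define $I(\varphi_1\otimes\varphi_2\otimes\varphi_3)=\int_X\varphi_1\varphi_2\varphi_3$ and, for $\xi,\xi'\in\Pi_v$,
\begin{equation}\label{Iv}
I_v(\xi,\xi')=\frac{\prod_{i}L(\pi_{i,v},\Ad,1)}{\zeta_v(2)^2L(\Pi_v,\frac12)}\int_{G(F_v)}\langle g\xi,\xi'\rangle\,d'g .
\end{equation}
By the bound $7/64<1/6$ towards the Ramanujan conjecture \cite{BB}, the integral converges absolutely and is continuous in $\xi,\xi'$. Note that $I_v$ is $G(F_v)$-invariant \emph{in each variable separately}.

\begin{proposition}[\cite{Ic}, {\cite[(3.27), (4.21)]{MV}}]\label{triple}
For pure tensors $\xi,\xi'\in\Pi$,
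\[
I(\xi)\overline{I(\xi')}=\Delta^{-1/2}\Lambda(\Pi,\tfrac12)\prod_vI_v(\xi_v,\xi'_v).
\]
If $v$ is finite and $\xi_v$ is a product of three spherical unit vectors, then $I_v(\xi_v,\xi_v)=1$.
\end{proposition}

The formula is often quoted with $\xi=\xi'$. The general case follows by polarizing in one local factor at a time.

\subsection{The spectral decomposition}

Let $d\pi$ be the counting measure on cuspidal representations, together with the measure $\sum_\omega\int_{\mathbb R}\frac{dt}{2\pi}$ on the representations $\omega|\cdot|^{it}\boxplus\overline\omega|\cdot|^{-it}$. Here $\omega$ runs over the characters of $F^\times\backslash\A^1$, each extended unitarily to $\A^\times$.

\begin{proposition}[\cite{GJ}]\label{parseval}
Let $A,B$ be smooth rapidly decreasing functions on $X$, orthogonal to $\omega\circ\det$ whenever $\omega^2=1$. Then, with absolute convergence,
\[
\int_XA\overline B=\frac1{2\Delta^{1/2}}\int\sum_{\phi\in\BB(\pi)}\Big(\int_XA\phi\Big)\overline{\Big(\int_XB\phi\Big)}\,\frac{d\pi}{\Lambda^*(\pi,\Ad,1)} .
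\]
\end{proposition}

\subsection{The constants}\label{constants}

Since our constants differ from those of \cite{Z1}, we show how to convert the cited results to the form above. Nothing else in the paper uses these calculations.

Our measures satisfy $\vol(F^\times\backslash\A^1)=\Lambda_F^*(1)$, and $dg$ is $T=\Delta^{1/2}\Lambda_F(2)$ times the Tamagawa measure. The standard norm formulae (see \cite[Lemma 2.2.3]{MV}) are
\begin{equation}\label{norms}
\int_X|\phi|^2=2\Delta^{1/2}\Lambda(\pi,\Ad,1)\|\phi\|^2,\qquad
\int_{K_v}|h_v|^2dk=\Delta_v^{1/2}|L(\chi_v^2,1)|^2\|W_{h_v}\|^2,
\end{equation}
where $\phi$ is cuspidal and $W_{h_v}$ is the Jacquet integral of $h_v$.

\emph{Parseval's formula.} For sections orthonormal in $L^2(K)$, the spectral measure is $dt/(4\pi\vol(F^\times\backslash\A^1))$. Since $\Lambda^*(\pi,\Ad,1)=\Lambda_F^*(1)|\Lambda(\chi^2,1)|^2$ for $\chi^2\ne1$, rescaling the bases by \eqref{norms} gives Proposition \ref{parseval}.

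\emph{Three cusp forms.} With periods and norms taken for the Tamagawa measure $C\prod_vd'g_v$, the factor in front of $\prod_vI_v$ in \cite[Theorem 1.1]{Ic} is
\[
\tfrac18\,C\,\Lambda_F(2)^2\,\Lambda(\Pi,\tfrac12)\big/\textstyle\prod_i\Lambda(\pi_i,\Ad,1).
\]
Here $C=(T\Delta)^{-1}$. By \eqref{norms}, our constant is $T^2\cdot\frac18C\Lambda_F(2)^2\cdot(2\Delta^{1/2}/T)^3=\Delta^{-1/2}$.

\emph{An Eisenstein series.} Suppose, say, that $\varphi_3=\Lambda(\chi^2,1)E(h)$. Rankin--Selberg unfolding and continuation in $\chi$ give, also when $\chi^2=1$,
\[
I(\xi)=\Lambda(\pi_1\otimes\pi_2\otimes\chi,\tfrac12)\prod_vZ_v^\natural,\qquad
Z_v^\natural=\frac{L(\chi_v^2,1)\,Z_v}{L(\pi_{1,v}\otimes\pi_{2,v}\otimes\chi_v,\frac12)},
\]
where $Z_v=\int U(y,y)\chi_v(y)|y|^{-1/2}d^\times y$ and
\[
U(y_1,y_2)=\int_{K_v}W_{1,v}(a(y_1)k)\,W_{2,v}(a(-y_2)k)\,h_v(k)\,dk .
\]
Use for a moment the norm of $L^2(K_v)$ for $h_v$, and omit the constant in \eqref{inner} for $W_{1,v},W_{2,v}$. In Iwasawa coordinates, $\int\langle g\xi_v,\xi_v\rangle\,dg$ is then the iterated integral
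\[
\int\frac{\chi_v(y)}{|y|^{1/2}}\int\!\!\iint\psi_v(x(y_1-y_2))\,U(yy_1,yy_2)\overline{U(y_1,y_2)}\,d^\times y_1\,d^\times y_2\,dx\,d^\times y .
\]
By Plancherel's theorem in $x$, this equals $\zeta_v(1)|Z_v|^2$. This identity is \cite[Lemma 3.4.2]{MV}. Temperedness is not needed, because Plancherel's theorem applies as soon as $W_{i,v}(a(y)k)\ll|y|^{\delta}$ near $0$ for some $\delta>1/4$. Restoring our norms gives $|Z_v^\natural|^2=\Delta_v^{-1/2}I_v(\xi_v,\xi_v)$, so the constant is again $\Delta^{-1/2}$.

\section{Periods}

From now on $\pi_1,\pi_2$ are unramified at all finite places, $\pi_1$ is cuspidal, and $\pi_2\not\simeq\pi_1\otimes\omega$ whenever $\omega^2=1$. Fix $\varphi_i=\otimes_v\varphi_{i,v}\in\pi_i$, with every $\varphi_{i,v}$ of norm one and spherical for finite $v$. The Archimedean components are otherwise arbitrary. Let $\pp,\qq$ be coprime squarefree ideals.

\subsection{The symmetric period}

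For a squarefree ideal $\mathfrak a$, let $\varphi^{\mathfrak a}$ be the right translate of $\varphi$ by $\prod_{v\mid\mathfrak a}\mathrm{diag}(1,\varpi_v)$. Following \cite{Z1}, put
\[
\PP_{\qq,\pp}(\varphi_1,\varphi_2)=\int_X\varphi_1^{\pp\qq}\,\varphi_2^{\pp}\;\overline{\varphi_1}\;\overline{\varphi_2^{\qq}} .
\]
Exchanging the second and fourth factors gives
\begin{equation}\label{sym}
\PP_{\qq,\pp}(\varphi_1,\varphi_2)=\PP_{\pp,\qq}(\varphi_1,\overline{\varphi_2}).
\end{equation}

\subsection{Local weights}\label{weights}

Let $\pi$ be a unitary automorphic representation. For $u,u'\in\pi_{1,v}\otimes\pi_{2,v}$ define
\[
J_v(u,u')=\sum_{\phi\in\BB(\pi_v)}I_v(u\otimes\phi,u'\otimes\phi).
\]
By invariance, the term $\phi$ depends only on the components of $u,u'$ whose $K_v$-type is dual to that of $\phi$. Hence the sum is finite for $K_v$-finite $u,u'$, and converges rapidly for smooth ones. If $v$ is finite and a compact open subgroup $H$ fixes $u$, then $\phi\mapsto I_v(u\otimes\phi,\cdot)$ vanishes on the orthogonal complement of $\pi_v^H$. Being a trace, $J_v(u,u')$ \emph{may then be computed in any orthonormal basis of $\pi_v^H$}.

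Let $v$ be finite. For an unramified representation $\tau$ with Satake parameters $\alpha^{\pm1}$, put
\[
\lambda_\tau=\alpha+\alpha^{-1},\qquad \kappa(\tau)=\frac{q_v^{1/2}\lambda_\tau}{q_v+1}.
\]
For generic unitary $\tau$ we have $|\alpha^{\pm1}|<q_v^{1/2}$ and $-1<\kappa(\tau)<1$. Abbreviate $\kappa=\kappa(\pi_v)$ and $\kappa_i=\kappa(\pi_{i,v})$, and set
\begin{equation}\label{ell}
\ell_v=\frac{2\kappa_1\kappa_2-\kappa(\kappa_1^2+\kappa_2^2)}{1-\kappa^2}\ \text{ if }\cond(\pi_v)=\OO_v,\qquad
\ell_v=\frac1{q_v+1}\ \text{ if }\cond(\pi_v)=\mm_v .
\end{equation}
These are the local factors of \cite[\S4]{Z1}. In the first case let $\eta_v=1$. In the second, let $\eta_v=\pm1$ be the eigenvalue of $\left(\begin{smallmatrix}&-1\\\varpi_v&\end{smallmatrix}\right)$ on the newvector. Finally, put
\[
u_{mn}=\mathrm{diag}(1,\varpi_v^m)\varphi_{1,v}\otimes\mathrm{diag}(1,\varpi_v^n)\varphi_{2,v}.
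\]
We prove the following in Section \ref{local}.

\begin{proposition}\label{three}
Let $v$ be a finite place.
\begin{enumerate}
\item[(a)] If $\pi_v$ is unramified, then $J_v(u_{00},u_{00})=1$ and $J_v(u_{11},u_{00})=\kappa(\pi_v)$. Otherwise both vanish.
\item[(b)] If $\cond(\pi_v)\mid\mm_v$, then $J_v(u_{10},u_{01})=\eta_v\ell_v$. Otherwise it vanishes.
\end{enumerate}
\end{proposition}

\subsection{The reciprocity formula}

For $\cond(\pi)\mid\qq$, put $\lambda_\pi(\pp)=\prod_{v\mid\pp}\lambda_{\pi_v}$, $\eta_\pi(\qq)=\prod_{v\mid\qq}\eta_v$ and $\ell(\pi,\qq)=\prod_{v\mid\qq}\ell_v$. The Archimedean weight of \cite{Z1} is
\[
f(\pi_\infty)=\prod_{v\mid\infty}L(\pi_v\otimes\pi_{1,v}\otimes\pi_{2,v},\tfrac12)\,J_v(\varphi_{1,v}\otimes\varphi_{2,v},\varphi_{1,v}\otimes\varphi_{2,v}).
\]
Let $\check f$ be the weight attached in the same way to $(\varphi_1,\overline{\varphi_2})$. The moment, with its cuspidal and continuous parts, is
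\[
\MM_f(\qq,\pp)=\Big(\prod_{v\mid\pp}\frac{q_v^{1/2}}{q_v+1}\Big)\int_{\cond(\pi)\mid\qq}\lambda_\pi(\pp)\eta_\pi(\qq)\frac{L(\pi\otimes\pi_1\otimes\pi_2,\frac12)}{\Lambda^*(\pi,\Ad,1)}f(\pi_\infty)\ell(\pi,\qq)\,d\pi .
\]

\begin{theorem}\label{thm}
Let $F$ be a number field and let $\pp,\qq$ be coprime squarefree ideals. Let $\pi_1,\pi_2$ be unitary automorphic representations of $\PGL_2(\A)$, unramified at all finite places. Assume that $\pi_1$ is cuspidal and that $\pi_2\not\simeq\pi_1\otimes\omega$ whenever $\omega^2=1$. Then, for all $\varphi_1,\varphi_2$ as above,
\[
\MM_f(\qq,\pp)=\MM_{\check f}(\pp,\qq).
\]
In particular, $\MM_f(\qq,\pp)=\MM_f(\pp,\qq)$ when $\varphi_2$ is real-valued.
\end{theorem}

\begin{proof}
Put $u=\varphi_1^{\pp\qq}\otimes\varphi_2^\pp$ and $u'=\varphi_1\otimes\varphi_2^\qq$. The functions $A=\varphi_1^{\pp\qq}\varphi_2^\pp$ and $B=\varphi_1\varphi_2^\qq$ decrease rapidly, since $\pi_1$ is cuspidal. They are orthogonal to $\omega\circ\det$ for $\omega^2=1$, since the cuspidal representation $\pi_1\otimes\omega$ is orthogonal to $\pi_2=\overline{\pi_2}$. Expand $\int_XA\overline B$ by Proposition \ref{parseval} and apply Proposition \ref{triple} to each term. The sum over $\BB(\pi)$ factors, and we get
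\[
2\Delta\,\PP_{\qq,\pp}(\varphi_1,\varphi_2)=\int\frac{\Lambda(\pi\otimes\pi_1\otimes\pi_2,\frac12)}{\Lambda^*(\pi,\Ad,1)}\prod_vJ_v(u_v,u'_v)\,d\pi .
\]
The infinite places contribute $f(\pi_\infty)$. At a finite place, $(u_v,u_v')$ is $(u_{11},u_{00})$ if $v\mid\pp$, it is $(u_{10},u_{01})$ if $v\mid\qq$, and it is $(u_{00},u_{00})$ otherwise. By Proposition \ref{three}, the right side is $\MM_f(\qq,\pp)$. In the same way $2\Delta\,\PP_{\pp,\qq}(\varphi_1,\overline{\varphi_2})=\MM_{\check f}(\pp,\qq)$, and \eqref{sym} finishes the proof.
\end{proof}

\subsection{A note on the original statement}\label{compare}

Theorem \ref{thm} makes two conventions of \cite{Z1} explicit. First, the factor $p^{1/2}/(p+1)$ is derived there for prime $\pp$ and must be extended multiplicatively. Second, the notation there suppresses the vectors, but the dual period in \cite[(3.2)]{Z1} is formed with $\overline{\varphi_2}$, so its weight is $\check f$. One can always choose $\varphi_2$ real, by taking each $\varphi_{2,v}$ fixed under conjugation.

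There is also one correction. In \cite{Z1} the cuspidal sum and the continuous integral, written with $dt/4\pi$, are multiplied by constants. Only the ratio of the second constant to the first affects the theorem, and \S\ref{constants} shows that this ratio is always $2$. The printed constants give $2\Lambda_F^*(1)$ when $\pi_2=1\boxplus1$, which agrees with ours over $\mathbb Q$, and $\Lambda_F^*(1)/\Lambda_F(2)$ when $\pi_2$ is cuspidal. The zeta values come from the normalization of the formulae quoted in \cite[Propositions 2.1 and 2.2]{Z1}. We regard the discrepancy as a slip, and we do not assert the identity with the printed ratios where they differ from $2$.

\section{Local Computations}\label{local}

We prove Proposition \ref{three}. Fix a finite place and drop it from the notation, so that $G=\PGL_2(F_v)$ and $q=q_v$.

The set $G/K$ is the vertex set of a $(q+1)$-regular tree, and $G$ acts transitively on the geodesic paths of each length \cite[Chapter II]{Se}. We label the vertex $\mathrm{diag}(1,\varpi^n)K$ by $n\in\Z$; these vertices form a line. The oriented edge $(0,1)$ has stabilizer $K_0(\varpi)$, of volume $1/(q+1)$ for $d'g$. It is reversed by the Atkin--Lehner element $\left(\begin{smallmatrix}&-1\\\varpi&\end{smallmatrix}\right)$.

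If $\varphi$ is a spherical vector in $\tau$ and $z=gK$, write $\varphi^z=g\varphi$. Thus $u_{mn}=\varphi_1^m\otimes\varphi_2^n$. The definition of the Hecke eigenvalue says that
\begin{equation}\label{hecke}
\frac1{q+1}\sum_{z'\sim z}\varphi^{z'}=\kappa(\tau)\varphi^z .
\end{equation}

The vectors $u_{00}$ and $u_{11}$ are fixed by conjugates of $K$, and $u_{10}$ is fixed by $K_0(\varpi)$. The space $\pi^{K_0(\varpi)}$ has dimension $2$ if $\cond(\pi)=\OO$, dimension $1$ if $\cond(\pi)=\mm$, and is zero otherwise \cite{Ca}. By \S\ref{weights}, the vanishing assertions follow, and two cases remain.

\subsection{Conductor $\mm$}\label{new}

Let $\phi$ be a unit newvector. Applying the Atkin--Lehner element in the second variable of $I=I_v$ gives
\[
J(u_{10},u_{01})=I(u_{10}\otimes\phi,u_{01}\otimes\phi)=\eta\,I(\xi,\xi),\qquad \xi=u_{10}\otimes\phi .
\]
In the statement of \cite{Z1}, $\ell_v$ is defined to be $I(\xi,\xi)$, so for that statement this case is complete. We now show that $I(\xi,\xi)=1/(q+1)$.

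Put $\epsilon=-\eta$. Then $\pi$ is the twist of the Steinberg representation by the unramified character with value $\epsilon$ at $\varpi$ \cite[\S3.1]{Sc}. If $\alpha_i^{\pm1}$ are the Satake parameters of $\pi_i$, we therefore have
\[
L(\pi,\Ad,1)=\zeta(2),\qquad L(\pi\otimes\pi_1\otimes\pi_2,\tfrac12)=\prod_{\pm,\pm}(1-\epsilon\alpha_1^{\pm1}\alpha_2^{\pm1}q^{-1})^{-1}.
\]

For an oriented edge $(z,z')=g\cdot(0,1)$, write $\phi^{z,z'}=g\phi$. Then $\phi^{z',z}=\eta\phi^{z,z'}$. Also $\sum_{z'\sim z}\phi^{z,z'}=0$, because $\pi$ has no spherical vector. Put $c_n=\langle\phi^{n,n+1},\phi\rangle$. Pairing the last relation at $z=n\geq1$ with $\phi$ gives $qc_n+\eta c_{n-1}=0$. Since $c_0=1$ and $c_{-n}=\overline{c_n}$, we obtain $c_n=(\epsilon/q)^{|n|}$.

The integral over $G$ is a sum over oriented edges. Their $K_0(\varpi)$-orbits are represented by $(n,n+1)$ and $(n+1,n)$ for $n\in\Z$. Each of these two orbits has $q^{|n|}$ elements, which cancels the decay of $c_n$. Introduce the even sequences
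\[
\sigma_i(n)=\langle\varphi_i^n,\varphi_i^0\rangle,\qquad a_n=\epsilon^n\sigma_1(n),\qquad b_n=\sigma_2(n).
\]
The two orbits contribute $a_nb_n$ and $-a_{n-1}b_{n+1}$ respectively. Hence
\begin{equation}\label{parts}
S:=(q+1)\int_G\langle g\xi,\xi\rangle\,d'g=\sum_{n\in\Z}(a_nb_n-a_{n-1}b_{n+1})=\sum_{n\geq0}(a_n-a_{n+2})(b_n-b_{n+2}).
\end{equation}
Indeed, by evenness both sums equal $\frac12\sum_{n\in\Z}(a_{n-1}-a_{n+1})(b_{n-1}-b_{n+1})$.

The differences in \eqref{parts} are multiples of Hecke eigenvalues. To see this, note that \eqref{hecke} gives
\[
q\sigma_i(n+1)+\sigma_i(n-1)=q^{1/2}\lambda_{\pi_i}\sigma_i(n)\qquad(n\geq0).
\]
The characteristic roots $q^{-1/2}\alpha_i^{\pm1}$ have modulus less than one, so all the sums above converge absolutely. The sequence $\sigma_i(n)-\sigma_i(n+2)$ satisfies the same recurrence and vanishes at $n=-1$. At $n=0$ it equals
\[
1-\sigma_i(2)=(1+q^{-1})(1-\kappa_i^2)=\frac{\zeta(2)}{L(\pi_i,\Ad,1)} .
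\]
It is therefore this constant times $q^{-n/2}\lambda_i(n)$, where $\lambda_i(n)=\alpha_i^n+\alpha_i^{n-2}+\dots+\alpha_i^{-n}$. Cauchy's identity
\[
\sum_{n\geq0}\lambda_1(n)\lambda_2(n)t^n=(1-t^2)\prod_{\pm,\pm}(1-\alpha_1^{\pm1}\alpha_2^{\pm1}t)^{-1},
\]
taken at $t=\epsilon/q$, now yields
\[
S=\frac{\zeta(2)^2}{L(\pi_1,\Ad,1)L(\pi_2,\Ad,1)}\cdot\frac{L(\pi\otimes\pi_1\otimes\pi_2,\frac12)}{L(\pi,\Ad,1)} .
\]
This is the reciprocal of the normalizing factor in \eqref{Iv}. Thus $I(\xi,\xi)=1/(q+1)$.

\subsection{Conductor $\OO$}

Let $\phi\in\pi$ be a spherical unit vector, and consider $\varphi_1^a\otimes\varphi_2^b\otimes\phi^c$ with $a,b,c\in\{0,1\}$. If $a=b=c$, this is a translate of $u_{00}\otimes\phi$, and we put $\rho_{abc}=1$. Otherwise two of the vectors sit at one vertex and the third sits at a neighbour. Let $\rho_{abc}$ be $\kappa_1$, $\kappa_2$ or $\kappa$, according as this third vector belongs to $\pi_1$, $\pi_2$ or $\pi$.

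By \eqref{hecke}, averaging over the stabilizer of the common vertex moves the third vector to that vertex and multiplies it by $\rho_{abc}$. Since $I$ is invariant in each variable and equals $1$ on spherical unit vectors,
\begin{equation}\label{rho}
I(u_{ab}\otimes\phi^c,\,u_{a'b'}\otimes\phi^{c'})=\rho_{abc}\,\rho_{a'b'c'} .
\end{equation}
Part (a) follows: $J(u_{00},u_{00})=\rho_{000}^2=1$ and $J(u_{11},u_{00})=\rho_{111}\rho_{001}=\kappa$.

For part (b), \eqref{hecke} gives $\langle\phi^1,\phi^0\rangle=\kappa$. So the vectors $\phi^0\pm\phi^1$ form an orthogonal basis of $\pi^{K_0(\varpi)}$, with squared norms $2(1\pm\kappa)$. By \eqref{rho},
\[
J(u_{10},u_{01})=\sum_\pm\frac{(\kappa_1\pm\kappa_2)(\kappa_2\pm\kappa_1)}{2(1\pm\kappa)}=\frac{2\kappa_1\kappa_2-\kappa(\kappa_1^2+\kappa_2^2)}{1-\kappa^2},
\]
which is the value in \eqref{ell}. This proves Proposition \ref{three}. \qed

\end{document}
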